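\documentclass[12pt]{iopart}
\usepackage{iopams}
\begin{document}

\title[Spin Lifetime during High-Field Transport in GaAs Bulk]{Spin Lifetime during High-Field Transport in GaAs Bulk: Closed-Form Bounds and Proof of Its Increase with the Lattice Temperature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A variational approach is used to study the spin lifetime of electrons driven by a static field between the $\Gamma$ and $L$ valleys of a zinc-blende semiconductor. The intervalley transfer is taken to be sharp and the phonon energy small compared with the valley separation. Closed-form upper and lower bounds are derived for every field, every rotation-invariant scattering law and every spin-orbit strength. When precession in the $\Gamma$ valley is negligible, they leave an uncertainty of at most one twelfth of the ballistic transit time. In this case the lifetime is proved to increase strictly with the phonon occupation at every field, although the electron distribution does not depend on temperature. With Dresselhaus precession of any strength, the increase is proved above a finite field if the $L$ valleys act as a spin drain. An explicit criterion is also given, and the GaAs coupling satisfies it between 3 and 6 kV/cm, outside the motional narrowing regime. Finally, energy loss is included in the diffusion approximation, and the threshold field of the effect is found exactly for short-range optical scattering.
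\end{abstract}

\maketitle

\section{Introduction}\label{sect1}

A semiconductor spin device works only if the polarization of the carriers survives their transport. In small devices the driving field reaches several kV/cm. The electrons then become hot and visit the upper valleys, where the spin-orbit coupling is strong \cite{Fu2008} and the spin is lost in about 200 fs \cite{Zhang2013}. In n-type III-V crystals the relevant relaxation mechanism is that of D'yakonov and Perel' (DP) \cite{DP1971,Jiang2009}. Near equilibrium it becomes faster when the lattice is warmed.

At high field this trend is reversed. Spezia, Persano Adorno, Pizzolato and Spagnolo \cite{Spezia2010} simulated bulk GaAs by the Monte Carlo method. Between 2.5 and 6 kV/cm they found longer spin lifetimes at 300 K than at 77 K.

A second line of work solves the kinetic spin Bloch equations numerically \cite{Jiang2009,Zhang2008}. In this way Tong and Wu \cite{Tong2012} included Coulomb scattering and confirmed the reversal at low density. They also found a peak in the temperature dependence at 4 kV/cm, and traced both effects to a decrease of the hot-electron temperature. Recent Monte Carlo work has examined the correlation times that enter the DP rate \cite{Ohno2026}.

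Analytical treatments exist for other situations. These include the cooling of injected electrons \cite{Song2009}, spin-flip scattering in silicon \cite{Li2012}, and the single-valley streaming regime of quantum wells \cite{Golub2013,Smirnov2015}. For the multivalley bulk problem, as far as we know, there is neither a closed expression for the lifetime nor a proof of the sign of its temperature derivative. The usual law $1/\tau\propto\Omega^2\tau_p$ cannot supply them, because near the transfer threshold the spin turns by about one radian between collisions.

The aim of this work is to obtain both, in a limit of the two-valley kinetic equation that requires no expansion in the field or in the spin-orbit coupling. Section~\ref{sect2} presents the model and the variational method. Section~\ref{sect3} derives the bounds, the temperature dependence and the effect of energy loss, and compares them with earlier work. Section~\ref{sect4} contains the conclusions.

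\section{Theory and variational approach}\label{sect2}

\subsection{Spin dynamics and multivalley model}\label{subsect21}

We consider independent, nondegenerate electrons with spin-independent scattering, as in Ref.~\cite{Spezia2010}. The $\Gamma$ valley is spherical but need not be parabolic. Its energy $\varepsilon$ reaches the $L$ minimum $\Delta$ at the wave number $K$. Two idealizations are made.

(i) Collisions inside the $\Gamma$ valley are elastic. Section~\ref{subsect33} shows that this is the limit $\hbar\omega/\Delta\to0$ of scattering by phonons of energy $\hbar\omega$.

(ii) An electron that reaches $k=K$ is transferred at once. The $L$ valleys act as a reservoir with mean dwell time $t_L$ and spin relaxation time $\tau_L$, which keeps the returning states isotropically occupied. The case $\tau_L=0$ is called the \emph{drain limit}.

Related descriptions of charge transport are found in Refs.~\cite{Conwell1967,Natori2009}.

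The force $eF$ points along the $x$ axis, which may have any orientation in the crystal. Wave vectors are measured in units of $K$, and times in units of the transit time
\begin{equation}
t_F=\hbar K/eF .
\end{equation}
We write $\vec n=\vec k/k$ and $\mu=n_x$. The Dresselhaus precession vector is
\begin{equation}
\vec\Omega=\beta(k)\left[k_1(k_2^2-k_3^2),\;k_2(k_3^2-k_1^2),\;k_3(k_1^2-k_2^2)\right]
\label{Dress}
\end{equation}
in the crystal axes, with $\beta$ bounded. It is odd in $\vec k$, and its components are spherical harmonics of order $l=3$. The collision operator acts on each shell $k'=k$ as
\begin{equation}
(C\phi)(\vec k)=\int W(k,\vec n\cdot\vec n')\,[\phi(\vec k')-\phi(\vec k)]\,\frac{d^2n'}{4\pi},
\end{equation}
where $W\ge0$ is bounded and otherwise arbitrary. Its eigenvalue on harmonics of order $l$ is $-\nu_l(k)$. We assume $\nu_l>0$ for $l\ge1$.

Let $\langle\phi\rangle$ be the average over the ball $k<1$, and $\langle\phi,\phi'\rangle=\langle\phi\cdot\phi'\rangle$. On the exit hemisphere $\Sigma=\{k=1,\ \mu>0\}$ we define
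\begin{equation}
(\phi,\phi')=\frac{3}{4\pi}\int_\Sigma\mu\,\phi\cdot\phi'\,d^2n ,
\end{equation}
so that $(1,1)=3/4$, $(1,\mu)=1/2$ and $(\mu,\mu)=3/8$. The collision form is
\begin{equation}
E(\phi,\phi')=-\langle\phi,C\phi'\rangle,\qquad
E(\phi)=E(\phi,\phi)=\frac12\left\langle\int W\,|\phi(\vec k')-\phi(\vec k)|^2\frac{d^2n'}{4\pi}\right\rangle .
\label{Eform}
\end{equation}
If $h$ has zero mean on every shell, we put $\|h\|_*^2=\langle h,(-C)^{-1}h\rangle$. The norms of this type that appear below are assumed finite.

A constant occupation of the ball is unchanged by the field and by elastic collisions. It is therefore the steady state, at every temperature. This is the momentum-space form of the invariance property of random walks \cite{Blanco2003}. The flux through $\Sigma$ per $\Gamma$ electron is $3/4$. Hence there are $n_L=3t_L/4$ electrons in $L$ for each one in $\Gamma$, and the valley fractions are $x_\Gamma=1/(1+n_L)$ and $x_L=1-x_\Gamma$.

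Put $D=\partial/\partial k_x-\vec\Omega\times$ and $\gamma=n_L/\tau_L$. The polarizations $\vec s(\vec k,t)$ and $\vec s_L(t)$ obey
\begin{equation}
\partial_t\vec s+D\vec s=C\vec s,\qquad
n_L\,\partial_t\vec s_L=(1,\vec s-\vec s_L)-\gamma\vec s_L ,
\label{kinetic}
\end{equation}
with $\vec s=\vec s_L$ on the entrance hemisphere $k=1$, $\mu<0$.

At $t=0$ all spins of the steady state are aligned with a unit vector $\vec u$. The lifetime $\tau$ is the time integral of the mean polarization along $\vec u$. For an exponential decay it equals the decay time. Let $\vec p(\vec k)$ and $\vec q$ be the time integrals of $\vec s$ and $\vec s_L$. Then
\begin{equation}
\tau=x_\Gamma Z,\qquad Z=\langle\vec u,\vec p\rangle+n_L\,\vec u\cdot\vec q .
\end{equation}
These integrals converge, because any collision-free interval of length 2 takes an electron to $L$. Both $\vec p$ and $D\vec p$ are bounded, and they depend continuously on the parameters.

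\subsection{The variational method}\label{subsect22}

We adapt the even-parity method of neutron transport \cite{Vladimirov1961,Kaplan1967} and the hypercircle construction of Prager and Synge \cite{Prager1947}. They apply here because the field term and the precession term of $D$ are both antisymmetric, and both reverse the parity in $\vec k$. For an odd $\chi$ and an even $\eta$, integration by parts gives
\begin{equation}
\langle D\chi,\eta\rangle+\langle\chi,D\eta\rangle=2(\chi,\eta).
\label{Green}
\end{equation}
We integrate Eq.~(\ref{kinetic}) over time and split $\vec p$ into its odd and even parts $\vec p_o$ and $\vec p_e$. This gives
\begin{eqnarray}
D\vec p_o-C\vec p_e=\vec u,\qquad &\gamma\vec q=n_L\vec u+2(1,\vec p_o),\label{even}\\
D\vec p_e-C\vec p_o=0,\qquad &\vec p_o=\vec p_e-\vec q\quad{\rm on}\ \Sigma .\label{odd}
\end{eqnarray}

A trial state is a list $X=(\chi,\eta,\zeta,\vec r)$. Here $\chi$ is an odd and $\eta$ an even vector function in the ball, $\zeta$ is a vector function on $\Sigma$, and $\vec r$ is a constant vector. We introduce the non-negative scalar product
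\begin{equation}
[X,X']=E(\chi,\chi')+E(\eta,\eta')+2(\zeta,\zeta')+\gamma\,\vec r\cdot\vec r',
\end{equation}
with $\|X\|^2=[X,X]$, and the functional $\ell(X)=\langle\vec u,\eta\rangle+n_L\vec u\cdot\vec r$. A state is called \emph{conserving} if
\begin{equation}
D\chi-C\eta=\vec u,\qquad\zeta=\chi|_\Sigma,\qquad\gamma\vec r=n_L\vec u+2(1,\chi),
\label{cons}
\end{equation}
and \emph{compatible} if
\begin{equation}
D\eta=C\chi,\qquad\zeta=\eta|_\Sigma-\vec r .
\end{equation}
The exact solution $X_*=(\vec p_o,\vec p_e,\vec p_o|_\Sigma,\vec q)$ has both properties. In the drain limit we set $\vec r=0$, and omit the $\gamma$ term and the last condition in Eq.~(\ref{cons}).

Let $X$ be conserving for the kernel $W$, and let $X'$ be compatible for a possibly different kernel $W'$ with form $E'$. By Eq.~(\ref{Green}),
\[
\langle\vec u,\eta'\rangle=\langle D\chi,\eta'\rangle+E(\eta,\eta')
=E'(\chi,\chi')+2(\zeta,\zeta'+\vec r')+E(\eta,\eta').
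\]
Adding the scalar product of the last condition in Eq.~(\ref{cons}) with $\vec r'$, we obtain
\begin{equation}
\ell(X')=E'(\chi,\chi')+E(\eta,\eta')+2(\zeta,\zeta')+\gamma\,\vec r\cdot\vec r' .
\label{master}
\end{equation}

For $W'=W$ this reads $[X,X']=\ell(X')$. In particular $Z=\|X_*\|^2$. For any conserving $X_1$ and compatible $X_0$ it follows that
\[
\|X_1-X_*\|^2=\|X_1\|^2-Z,\qquad\|X_0-X_*\|^2=Z-2\ell(X_0)+\|X_0\|^2,
\]
and that $[X_1-X_*,X_0-X_*]=0$. Therefore
\begin{eqnarray}
2\ell(X_0)-\|X_0\|^2\le Z\le\|X_1\|^2,\label{bounds}\\
\|2X_*-X_0-X_1\|=\|X_0-X_1\| .\label{circle}
\end{eqnarray}

Next we apply Eq.~(\ref{master}) to the exact solutions of two sets of parameters, in both orders, and subtract. The boundary terms cancel, and
\begin{equation}
\fl Z'-Z=(E'-E)(\vec p_o,\vec p_o')-(E'-E)(\vec p_e,\vec p_e')+(n_L'-n_L)\,\vec u\cdot(\vec q+\vec q')-(\gamma'-\gamma)\,\vec q\cdot\vec q' .
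\label{diff}
\end{equation}
A dot will denote the derivative with respect to the lattice temperature $T$, at fixed $t_L$ and $\tau_L$. Equation~(\ref{diff}) gives the exact relation
\begin{equation}
\dot Z=\dot E(\vec p_o)-\dot E(\vec p_e).
\label{deriv}
\end{equation}
Additional scattering thus has two opposite effects, and its net sign has to be established.

\section{Analytical Results}\label{sect3}

\subsection{Spin lifetime calculation}\label{subsect31}

We define
\begin{equation}
\psi(k)=\int_k^1k'\nu_1(k')\,dk',\qquad
\tau_D=\int_0^1k^4\nu_1(k)\,dk,\qquad q_0=\frac{\tau_L}{x_L}.
\end{equation}
Note that $\tau_D=\langle\psi\rangle=E(k_x)$. Let $\sigma$ be either a constant or the half chord $a=(1-k_y^2-k_z^2)^{1/2}$. In both cases $\sigma$ is even and constant along the field lines. The precession enters through
\begin{equation}
A_\sigma=\|(\psi+\sigma+q_0)\,\vec\Omega\times\vec u\|_*^2,\qquad
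B=\|k_x\,\vec\Omega\times\vec u\|_*^2 .
\end{equation}
The function $k_x\vec\Omega$ has zero mean on shells because $\vec\Omega$ has no $l=1$ part.

\medskip\noindent\textbf{Result 1.} \emph{For every field, kernel and spin-orbit strength,}
\begin{equation}
\tau_D+\max\left\{\frac23-A_{2/3},\ \frac34-E(a)-A_a\right\}
\le\frac{\tau-\tau_L/x_L}{x_\Gamma}\le\tau_D+\frac34 .
\label{R1}
\end{equation}

To prove this we take
\begin{eqnarray}
\fl X_1=\left(k_x\vec u,\ (-C)^{-1}k_x\vec\Omega\times\vec u,\ \mu\vec u,\ q_0\vec u\right),\label{X1}\\
\fl X_0=\left(k_x\vec u+(-C)^{-1}(\psi+\sigma+q_0)\vec\Omega\times\vec u,\ (\psi+\sigma+q_0)\vec u,\ \sigma\vec u,\ q_0\vec u\right).\label{X0}
\end{eqnarray}
The state $X_1$ is conserving, since $D(k_x\vec u)=\vec u-k_x\vec\Omega\times\vec u$ and $\gamma q_0=n_L+1$. The state $X_0$ is compatible, since $\partial\psi/\partial k_x=-\nu_1k_x=Ck_x$ and $\psi(1)=0$. The terms containing $\vec\Omega$ are perpendicular to $\vec u$ at every point, so there are no cross terms:
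\begin{eqnarray*}
\|X_1\|^2=\tau_D+B+3/4+(1+n_L)q_0,\\
2\ell(X_0)-\|X_0\|^2=\tau_D+2\langle\sigma\rangle-2(\sigma,\sigma)-E(\sigma)-A_\sigma+(1+n_L)q_0 .
\end{eqnarray*}
The quantity $2\langle\sigma\rangle-2(\sigma,\sigma)$ equals $2/3$ for $\sigma=2/3$. It equals $3/4$ for $\sigma=a$, because $\langle a\rangle=3/4$ and $a=\mu$ on $\Sigma$. Equation~(\ref{bounds}) now gives the lower bound, and it gives the upper bound when $\vec\Omega=0$.

The trajectories do not depend on $\vec\Omega$. Along each of them, a rotation can only reduce the projection of the spin on $\vec u$. The upper bound therefore holds for all $\vec\Omega$, which completes the proof.

\medskip
When precession in the $\Gamma$ valley is negligible, Eq.~(\ref{R1}) reads, in physical units,
\begin{equation}
\tau=x_\Gamma\left[\frac{\hbar^2}{e^2F^2K^3}\int_0^Kk^4\nu_1(k)\,dk+\xi\,\frac{\hbar K}{eF}\right]+\frac{\tau_L}{x_L},
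\qquad\frac23\le\xi\le\frac34 .
\label{closed}
\end{equation}
The three terms describe diffusion to the threshold, ballistic flight, and relaxation in $L$. Everything in the kernel other than the momentum relaxation rate $\nu_1$ is confined to $\xi$. The constants $2/3$ and $3/4$ are familiar from estimates of the extrapolation length in the Milne problem \cite{Davison1957}.

\subsection{Effects of temperature and doping density on spin relaxation}\label{subsect32}

Warming the lattice increases the phonon rates. We therefore assume $0\le\dot W\le\kappa W$ for some constant $\kappa$, with $\dot\nu_l>0$ for $l\ge1$. This allows any mixture of optical phonons, acoustic phonons and temperature-independent impurity scattering. Let
\[
\fl\tilde A=\langle\dot\psi\,\vec\Omega\times\vec u,\,(-\dot C)^{-1}\dot\psi\,\vec\Omega\times\vec u\rangle,\qquad
b_\sigma=2(\sigma-\mu,\sigma-\mu).
\]
One has $b_a=0$, while $b_\sigma=\frac1{12}+\frac32(\sigma-\frac23)^2$ for constant $\sigma$.

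\medskip\noindent\textbf{Result 2.} \emph{For every field and spin-orbit strength, and for each choice of $\sigma$,}
\begin{equation}
\fl\frac{\dot\tau_D^2}{\dot\tau_D+\tilde A}-\frac\kappa4\left[\sqrt{E(\sigma)+B}+\sqrt{E(\sigma)+B+A_\sigma+b_\sigma}\,\right]^2\le\dot Z\le\kappa Z .
\label{R2}
\end{equation}

The right inequality follows from Eq.~(\ref{deriv}), since $\dot E(\vec p_o)\le\kappa E(\vec p_o)\le\kappa Z$.

For the left one we bound the two terms of Eq.~(\ref{deriv}) separately. Multiply the first equation in (\ref{even}) by $\dot\psi\vec u$ and average. This function is isotropic and vanishes on $\Sigma$, so Eq.~(\ref{Green}) gives
\[
\dot\tau_D=-\langle D(\dot\psi\vec u),\vec p_o\rangle=\dot E(\tilde\chi,\vec p_o),\qquad
\tilde\chi=k_x\vec u+(-\dot C)^{-1}\dot\psi\,\vec\Omega\times\vec u .
\]
Since $\dot E(\tilde\chi)=\dot\tau_D+\tilde A$, the Schwarz inequality yields
\begin{equation}
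\dot E(\vec p_o)\ge\dot\tau_D^2/(\dot\tau_D+\tilde A).
\label{oddbound}
\end{equation}
Now let $\eta_0$ and $\eta_1$ be the even components of $X_0$ and $X_1$. Keeping only the even component on the left of Eq.~(\ref{circle}), and using the triangle inequality, we get
\begin{equation}
2\sqrt{E(\vec p_e)}\le\sqrt{E(\eta_0+\eta_1)}+\|X_0-X_1\| .
\label{evenbound}
\end{equation}
For the states (\ref{X1}) and (\ref{X0}),
\[
E(\eta_0+\eta_1)=E(\sigma)+B,\qquad\|X_0-X_1\|^2=E(\sigma)+B+A_\sigma+b_\sigma .
\]
Together with $\dot E(\vec p_e)\le\kappa E(\vec p_e)$, this proves Eq.~(\ref{R2}).

\medskip
Since $\dot\tau=x_\Gamma\dot Z$, the lifetime increases whenever the left side of Eq.~(\ref{R2}) is positive. We examine four cases. For a single phonon branch of occupation $N$, the kernel is proportional to
\[
g=2N+1=\coth(\hbar\omega/2k_BT).
\]
Then $\kappa=\dot g/g$, $\dot\tau_D=\kappa\tau_D$ and $\tilde A=\kappa A^0$, where $A^0=\|\psi\,\vec\Omega\times\vec u\|_*^2$.

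\medskip\noindent\emph{(a) Negligible precession in $\Gamma$.} The choices $\sigma=a$ and $\sigma=2/3$ give
\begin{equation}
\dot Z\ge\dot\tau_D-\kappa\min\{E(a),\,1/48\}.
\label{noprec}
\end{equation}
On a shell, $a^2=1-k^2+k^2\mu^2\ge\mu^2$, so $0\le\partial a/\partial|\mu|\le k^2$. Two points of one shell thus satisfy
\begin{equation}
|a-a'|\le k^2\,\bigl||\mu|-|\mu'|\bigr|\le k^2|\mu-\mu'| .
\label{Lip}
\end{equation}
By Eq.~(\ref{Eform}), $E(a)\le\int_0^1k^6\nu_1\,dk$. For $W\propto g$ we conclude that
\begin{equation}
g\,\frac{\partial\tau}{\partial g}\ge x_\Gamma\int_0^1k^4(1-k^2)\,\nu_1(k)\,dk>0 .
\label{mono}
\end{equation}
\emph{The lifetime increases strictly with temperature at every field and temperature, for every scattering law and every $\tau_L$.}

Doping is covered by the same formulas. By Eq.~(\ref{closed}), impurities add their momentum relaxation rate to the first term, and their remaining effect on $\tau$ is at most $x_\Gamma t_F/12$. They do not destroy the increase with $T$ as long as $\dot\tau_D>\kappa/48$.

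\medskip\noindent\emph{(b) Arbitrary spin-orbit strength.} Take the drain limit and $W\propto g$. Let $\vec b$ be the collisionless solution of $D\vec b=\vec u$ that vanishes on the entrance hemisphere. Then $X_1=(\vec b_o,0,\vec b_o|_\Sigma,0)$ is conserving, and
\[
X_0=\left(k_x\vec u+(-C)^{-1}\psi\,\vec\Omega\times\vec u,\ \psi\vec u+\vec b_e,\ \vec b_o|_\Sigma,\ 0\right)
\]
is compatible.

In our units $W$ and $\vec\Omega$ are proportional to $1/F$. Hence $\vec b=(k_x+a)\vec u+O(1/F)$ uniformly, and $A^0=O(F^{-3})$. Both $E(\eta_0+\eta_1)$ and $\|X_0-X_1\|^2$ then equal $E(a)+O(F^{-2})$. Equations (\ref{oddbound}) and (\ref{evenbound}) give
\[
g\,\partial Z/\partial g\ge\tau_D-E(a)-O(F^{-2}).
\]
By case (a), $\tau_D-E(a)$ is a positive multiple of $1/F$. \emph{For every spin-orbit strength, the lifetime therefore increases with temperature above a finite field.}

\medskip\noindent\emph{(c) Polar optical scattering.} In a parabolic valley of mass $m$, the elastic limit of the Fr\"ohlich kernel is \cite{Conwell1967}
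\begin{equation}
\fl W=\frac{G}{k\,(1-\vec n\cdot\vec n')},\qquad G=\frac{gF_0}{F},\qquad
eF_0=\frac{me^2\omega}{4\pi\epsilon_0\hbar}\left(\frac1{\epsilon_\infty}-\frac1{\epsilon_s}\right).
\label{polar}
\end{equation}
Thus $\nu_l=(G/k)(1+\frac12+\dots+\frac1l)$, $\psi=G(1-k)$ and $\tau_D=G/4$. Screening makes this kernel bounded, and the screened kernel increases to (\ref{polar}) as the screening is removed. The quantities in Eq.~(\ref{R2}) converge to the values below, so the strict inequalities hold for all sufficiently weak screening.

We take the drain limit and $\beta(k)\propto1-ck^2$ with $0\le c\le1$. We write the mean of $|\vec\Omega|^2$ on a shell as $\lambda^2G^2k^6(1-ck^2)^2$. The parameter $\lambda$ does not depend on the field. For $c=0$ it is the rms precession angle per momentum relaxation time at the threshold.

By cubic symmetry, the shell means of $|\vec\Omega\times\vec u|^2$ and $\mu^2|\vec\Omega|^2$ are $2/3$ and $1/3$ of that of $|\vec\Omega|^2$. Define
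\[
J_{ij}=3\int_0^1k^i(1-k)^j(1-ck^2)^2\,dk .
\]
Using $\nu_3=11G/6k$, we find for constant $\sigma$
\begin{equation}
\fl A^0=\frac4{11}\lambda^2G^3J_{9,2},\qquad
A_\sigma=\frac4{11}\lambda^2G\left(G^2J_{9,2}+2\sigma GJ_{9,1}+\sigma^2J_{9,0}\right).
\label{Apolar}
\end{equation}
We also have $J_{9,2}\le1/220$. The estimates $\nu_l\ge\nu_2$ for even $l$ and $\nu_l\ge\nu_1$ for odd $l$ then give, for all orientations,
\[
\fl A^0\le\frac{\lambda^2G^3}{605},\qquad B\le\frac{\lambda^2G}{18},\qquad
\sqrt{A_a}\le\sqrt{A^0}+\|a\,\vec\Omega\times\vec u\|_*\le\sqrt{A^0}+\sqrt{\frac{2\lambda^2G}{15}} .
\]
The azimuthal mean of $1/(1-\vec n\cdot\vec n')$ is $1/|\mu-\mu'|$. The first inequality in Eq.~(\ref{Lip}) therefore gives
\[
E(a)\le G\langle k^3\rangle\,\frac18\int_{-1}^1\!\int_{-1}^1\frac{(|\mu|-|\mu'|)^2}{|\mu-\mu'|}\,d\mu\,d\mu'=\frac{2\ln2-1}{6}\,G .
\]
We insert these values in Eq.~(\ref{R2}) with $\sigma=a$. For $\lambda\le1$ and $G\le3$,
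\begin{equation}
g\,\frac{\partial Z}{\partial g}\ge G\left[0.2359-\frac14(0.3464+0.5977)^2\right]>0.013\,G .
\end{equation}
\emph{If $\lambda\le1$, the lifetime increases with temperature for all $F\ge gF_0/3$ and all directions of field and spin.}

\medskip\noindent\emph{(d) GaAs parameters.} We take $m=0.067m_0$, $\Delta=0.3$ eV, $\hbar\omega=35$ meV, $\epsilon_\infty=10.9$ and $\epsilon_s=12.9$, so that $F_0=6.30$ kV/cm. For $\beta$ we use Eq.~(4) of Ref.~\cite{Spezia2010} with a gap of 1.42 eV. This gives $\hbar\beta(0)=20.9$ eV\,\AA$^3$, $c=0.58$ and $\lambda=3.12/g$. The precession angle at the threshold is $\lambda(1-c)=1.3/g$, so motional narrowing does not apply. The integrals are
\[
J_{9,0}=0.0821,\quad J_{9,1}=0.00977,\quad J_{9,2}=0.00196,\quad J_{11,0}=0.0645 .
\]

Let both the field and the spin lie along [100], as in Ref.~\cite{Spezia2010}. The shell mean of $\mu^2|\vec\Omega\times\vec u|^2$ is then $2/9$ of that of $|\vec\Omega|^2$. The nonzero components of $k_x\vec\Omega\times\vec u$ are of the type $n_1n_2(n_3^2-n_1^2)$, which has weight $3/7$ in $l=2$ and $4/7$ in $l=4$. Hence
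\[
B=\frac29\left(\frac37\cdot\frac23+\frac47\cdot\frac{12}{25}\right)\lambda^2GJ_{11,0}=\frac{28}{225}\lambda^2GJ_{11,0}.
\]

For $3\le F\le6$ kV/cm and every $g\ge1$ we have $G\ge1.05$, $\lambda^2\le10$, $\lambda^2G\le21$ and $\lambda^2G^2\le44.1$. With $\sigma=1/2$, for which $E(\sigma)=0$, it follows that
\[
A^0\le0.032\,G,\quad A_\sigma\le0.181\,G,\quad B\le0.081\,G,\quad b_\sigma\le0.120\,G .
\]
Equation~(\ref{R2}) gives
\begin{equation}
g\,\frac{\partial Z}{\partial g}\ge G\left[0.2216-\frac14(0.2847+0.6181)^2\right]>0.017\,G .
\end{equation}
\emph{With polar scattering and the GaAs spin-orbit coupling, the lifetime of the model increases with temperature throughout this range of fields, at every temperature.}

\medskip
So far $t_L$ and $\tau_L$ have been held fixed. By Eq.~(\ref{diff}) and $\gamma=n_L/\tau_L$, their variations add to $d\tau$ the amount
\[
x_\Gamma\left[\left(\tau_L-\tau-\frac{|\vec q-\tau_L\vec u|^2}{\tau_L}\right)dn_L+\frac{n_L|\vec q|^2}{\tau_L^2}\,d\tau_L\right].
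\]
Warming shortens the dwell time $t_L$, and this reinforces the effect whenever $\tau\ge\tau_L$. A shortening of $\tau_L$ opposes it, but is absent in the drain limit.

\subsection{Effects of energy loss}\label{subsect33}

We first justify assumption (i). Let $\delta=\hbar\omega/\Delta$. Suppose that an electron jumps to the shells $\varepsilon-\hbar\omega$ and $\varepsilon+\hbar\omega$ with angular rate densities $(N+1)W_\delta^-$ and $NW_\delta^+$. A jump that ends above $\Delta$ counts as a transfer. We assume that $W_\delta^\pm$ are uniformly bounded and tend to a continuous kernel $W_0$ as $\delta\to0$, locally uniformly for $k\neq0$. The screened Fr\"ohlich interaction at fixed $F_0$ has these properties.

\medskip\noindent\textbf{Result 3.} \emph{At fixed $F$ and $N>0$, both $\tau$ and $\partial\tau/\partial N$ tend, as $\delta\to0$, to their values for the elastic kernel $gW_0$. The strict inequalities above thus hold for inelastic scattering when $\delta$ is small enough.}

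Consider one visit to the $\Gamma$ valley. Let $t$ be its duration and $U(t_2,t_1)$ the spin rotation between two instants. Successive visits are independent, so $\tau$ is determined by the means of
\[
\fl t,\qquad U(t,0),\qquad\int_0^tU(t,t_1)\,dt_1,\qquad\int_0^tU(t_1,0)\,dt_1,\qquad\int_0^t\!\int_0^{t_2}U(t_2,t_1)\,dt_1dt_2 .
\]
It is a smooth function of these means. Indeed $\vec q$ either vanishes, in the drain limit, or solves a linear system with the invertible matrix $\gamma+\frac34[1-\overline{U(t,0)}]$.

We generate collision attempts at a constant rate $2\Lambda$. At each attempt we draw a sign and a uniform direction, and accept the jump with probability equal to its rate density divided by $\Lambda$. We choose $\Lambda$ so that this probability never exceeds $1/2$, and use the same random numbers for all $\delta$.

At $\delta=0$ the visit almost surely contains finitely many attempts. All of them occur at $0<k<1$, and none is on the borderline of acceptance. For small $\delta$ the same attempts are therefore accepted, and the five quantities converge. An attempt-free interval of length 2 ends the visit, so its duration and its number of attempts have exponential tails, uniformly in $\delta$. The means converge by dominated convergence.

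Differentiating a mean with respect to $N$ inserts the sum of the logarithmic derivatives of the acceptance and rejection probabilities. Each term of this sum is bounded and converges. The same argument thus applies to the derivatives, which proves Result 3.

\medskip
At lower fields the energy loss competes with the heating, and a threshold appears. This regime is described, in physical units, by the energy diffusion approximation of Davydov \cite{Davydov1937,Conwell1967}. It requires weak anisotropy, motional narrowing and $\varepsilon\gg\hbar\omega$.

Let $\rho$ be the density of states and $v$ the speed. Let $P(\varepsilon)$ be the power lost by spontaneous emission, which does not depend on $T$. The energy diffusion coefficient and the DP rate are
\begin{equation}
Q=\frac{g\hbar\omega}{2}P+\frac{e^2F^2v^2}{3\nu_1},\qquad R=\frac{2\,\overline{\Omega^2}}{3\nu_3},
\label{QR}
\end{equation}
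where the bar is now a shell mean. The steady distribution is $f=\rho e^{-\Phi}$, with $\Phi=\int_0^\varepsilon(P/Q)\,d\varepsilon'$. In the drain limit, the lifetime $w(\varepsilon)\ge0$ of an electron starting at energy $\varepsilon$ obeys
\begin{equation}
f^{-1}(fQw')'-Rw=-1,\qquad w(\Delta)=0,\qquad(fQw')(0)=0 .
\label{Dav}
\end{equation}
The total lifetime is $\tau=x_\Gamma\int fw/\int f$, with $n_L\propto t_Le^{-\Phi(\Delta)}/\int f$. We assume that $\Phi$ and $\dot Q/Q$ are bounded.

\medskip\noindent\textbf{Result 4.} \emph{Suppose that $R'\ge0$ and $\dot R\le0$. If $\dot Q<0$ at all energies, then $\dot\tau>0$, whatever the strength of the energy loss. If $R=0$ and $\dot Q>0$ at all energies, then $\dot\tau<0$.}

We first show that $w'\le0$. The function $j=-fQw'$ satisfies $j(0)=0$, $j(\Delta)\ge0$ and $j'=f(1-Rw)$. Suppose that $j<0$ on a maximal interval. There $w$ increases, so $1-Rw$ does not increase. Since $j$ starts from zero, $1-Rw$ is negative throughout the interval. Then $j$ is still negative at its right end, which is a contradiction.

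Next we write the operator in Eq.~(\ref{Dav}) as $\rho^{-1}(\rho Qw')'-Pw'-Rw$ and differentiate with respect to $T$. The operator is symmetric with weight $f$, so
\[
\int f\dot w\,d\varepsilon=-\int f\left[\dot Q\,w'\left(w'-\frac{P}{Q}\,w\right)+\dot R\,w^2\right]d\varepsilon .
\]
For $\dot Q<0$ this is non-negative. The change of the weight $f$ contributes the covariance of $w$ and $-\dot\Phi$. This is also non-negative, because both are non-increasing functions of $\varepsilon$. Finally, $1/n_L\propto\int\rho\exp(\int_\varepsilon^\Delta P/Q)$ increases strictly, and so does $x_\Gamma$. For $R=0$ and $\dot Q>0$ all three signs are reversed, which proves Result 4.

\medskip
Consider short-range optical scattering in a parabolic valley with constant $\beta$. The mean free path $l_0\propto1/g$ is independent of energy, and $\nu_1=\nu_3=v/l_0$, $P=\hbar\omega v/gl_0$ and $R\propto\varepsilon^{5/2}/g$. The two terms of $Q$ vary as $g$ and $1/g$, and their ratio is $\frac23(eFl_0/\hbar\omega)^2$ at every energy. The lifetime therefore increases with $T$ for
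\begin{equation}
F>F_c(T)=\sqrt{\frac32}\;\frac{\hbar\omega}{e\,l_0(T)} .
\label{Fc}
\end{equation}
For $R=0$ it decreases with $T$ below $F_c$, so the threshold is exact. Since $F_c$ grows with $T$, the lifetime at a fixed field $F>F_c(0)$ then has a single peak, located at $F_c(T)=F$.

\subsection{Comparison with simulations and with other theoretical approaches}\label{subsect34}

We know of no measurement of the temperature dependence at these fields, so we compare with the numerical work.

The sign found in case (d) agrees with Ref.~\cite{Spezia2010}. As an indication of size, take $F=6$ kV/cm, where $t_F=0.80$ ps. The square bracket in Eq.~(\ref{closed}) becomes $t_F(\xi+G/4)$. It lies between 0.74 and 0.81 ps at 77 K, and between 0.88 and 0.96 ps at 300 K. In the drain limit, the right side of Eq.~(\ref{R2}) also limits the effect for any spin-orbit strength: $\tau(300\,{\rm K})/\tau(77\,{\rm K})$ cannot exceed the ratio of the factors $g$, which is 1.68.

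Tong and Wu \cite{Tong2012} explain the reversal by a fall of the electron temperature. That mechanism corresponds to the covariance term in the proof of Result 4. Equation~(\ref{mono}) shows that it is not necessary, since there the distribution is the same at all temperatures. Phonons prolong the spin lifetime simply by delaying the arrival of each electron at the transfer threshold. The peak described after Eq.~(\ref{Fc}) is an analytical counterpart of the peak found by those authors.

The comparison has limits. For polar scattering $P=eF_0\hbar\omega\ln(4\varepsilon/\hbar\omega)/\hbar k$, and neglecting the energy loss requires $P\Delta\ll Q$ at $\varepsilon=\Delta$. In GaAs this means $F\gg3.5\sqrt g$ kV/cm. At the fields of Ref.~\cite{Spezia2010}, the lifetimes above are therefore only indicative. The finite intervalley transfer rate and electron-electron scattering are also omitted.

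For polar scattering, the condition $\dot Q<0$ at the energy $\varepsilon$ reads
\[
F>gF_0\,\frac{\hbar\omega}{\varepsilon}\left(\frac38\ln\frac{4\varepsilon}{\hbar\omega}\right)^{1/2}.
\]
At $\varepsilon=\Delta/3$ the right side is $2.1g$ kV/cm, close to the simulated threshold of 2.5 kV/cm. The condition fails near the band edge, however. This number is thus an estimate, and the value of the threshold for polar scattering is not proved here.

\section{Conclusions}\label{sect4}

The increase of the spin lifetime with lattice temperature at high field was previously known from numerical calculations for particular parameters. We have derived it from the two-valley spin Boltzmann equation, with sharp intervalley transfer and small phonon energy.

The lifetime obeys the closed-form bounds (\ref{R1}) for every field, scattering law and spin-orbit strength. Without precession in the $\Gamma$ valley, it increases with the phonon occupation at every field. With precession, in the drain limit, it increases above a finite field for any coupling. The explicit criterion (\ref{R2}) establishes the increase for the GaAs coupling between 3 and 6 kV/cm. No change of the electron distribution is needed for the effect.

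Energy loss introduces a threshold, which we have located exactly for short-range optical scattering in the diffusion approximation. Its exact position for polar scattering at the actual ratio $\hbar\omega/\Delta$ of GaAs remains open, as does the inclusion of electron-electron collisions.

\end{document}
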